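# TECHNOLOGY REGULATION WITH LEAST REGRET

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm developing a risky technology learns more than its regulator, who does not know what it will learn, when it will learn it, or what it stands to gain. I determine how close regulation can come to the first best that uses all of the firm's information. For any finite model of external harm and public evidence, the minimax regret over all dynamic mechanisms is the expected value of a static problem at a worst-case halting level. When the technology turns harmful past an unknown threshold, this value is a Brier score: regulating the harm is exactly as hard as forecasting it. Absent new public evidence, a randomly drawn tax is then optimal among all mechanisms. If stakes are bounded and returns diminish, the optimum has an untaxed zone, a taxed zone, and a hard limit. The regulatory sandbox is its boundary case.

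## 1 INTRODUCTION

In Plato's *Phaedrus* (274c–275b), the god Theuth brings his inventions before King Thamus, who replies that the maker of an art is not the one to judge whether it will help or harm. Thamus can afford to overrule the inventor, since he is sure of what writing will do to the Egyptians. A regulator of artificial intelligence is worse placed. The inventor is still partial, but he also knows more, and he keeps learning. How much of his knowledge can regulation put to use?

Koh and Sanguanmoo (2024) study a regulator who does not know how the firm learns. They show that an adaptive sandbox, which leaves the firm untaxed up to a hard limit, maximizes worst-case welfare. The worst case is a firm that learns nothing of its own, so the guarantee is what the regulator could achieve alone. They go on to ask how much this sacrifices. The first best is attainable when private information is static or follows a suitable known Markov law, but they regard the Bayesian problem with unknown dynamic learning as intractable.

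This paper measures regulation against the first best and finds the smallest shortfall that can be guaranteed. The model has three features:

1. **Unknown learning.** The firm may learn in any way, and may even foresee the regulator's evidence.
2. **Unknown benefits.** Its profits count toward welfare and may be arbitrarily correlated with harm.
3. **Assessed harm.** The regulator has a probabilistic model of external harm and receives evidence as the technology advances.

**Outline of results.**

*The exact value.* Theorem 1 gives the minimax regret over all dynamic mechanisms. It is approached by a convex tariff, under which the firm names one number at each step. A convex tariff that performs well against every fully informed firm performs equally well against every learning process.

*Regulation as forecasting.* Theorem 2 solves the problem when the technology becomes harmful past an unknown level. Suppose step $k$ causes harm $\delta_k$ with probability $p_k$, and no new public evidence arrives. The minimax regret is $\sum_k\delta_kp_k(1-p_k)$, and a tax schedule drawn once at random attains it. With two states, the Pigouvian tax has exactly twice this regret.

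*Prices and quantities.* Suppose also that a step yields at most $a_k$ when safe and costs at most $b_k$ when harmful. Under diminishing returns, Theorem 3 shows that the minimax regret is
$$\sum_k\min\{p_kb_k,\;\;p_k(1-p_k)\delta_k,\;\;(1-p_k)a_k\}.$$
The three terms are the costs of exempting, taxing, and barring a step.

**Related literature.** The closest work is Koh and Sanguanmoo (2024, 2026), from whom I take the model of irreversible development under unknown learning. Kang (2026) studies static externalities with unknown correlation between benefit and harm. These papers maximize worst-case welfare and find that unrestricted ambiguity favors quantity controls. Kruse and Strack (2015, 2019) implement stopping rules under a known Markov law. Libgober and Mu (2021) give a related reduction from dynamic to static information for maxmin pricing. Instrument choice goes back to Weitzman (1974), hybrid instruments to Roberts and Spence (1976), and the emphasis on correlation to Stavins (1996).

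Minimax regret is due to Savage (1951). Bergemann and Schlag (2008) show that it calls for random prices, and Guo and Shmaya (2025) apply it to monopoly regulation. Hu, Li, Ye, and Zou (2026) apply it to static capital budgeting, and their paired bounds on under- and overinvestment resemble condition (1) below.

The proofs adapt several known ideas. Convex tariffs resemble cost-function market makers (Abernethy, Chen, and Vaughan, 2013), and inverse-probability payments appear in Chen, Kash, Ruberry, and Shnayder (2014). Replacing a learning firm by an informed one facing shadow prices is in the spirit of Weber (1992) and Brown, Smith, and Sun (2010). Reading a decision value as an entropy follows Grünwald and Dawid (2004).

## 2 MODEL

**2.1 Technology and uncertainty.** The technology has levels $0,\dots,n$. *Step* $k$ moves it irreversibly from $k-1$ to $k$. A state $\omega$ is drawn from a finite set $\Omega$ with full-support prior $\pi$. On reaching level $l$, the regulator observes the cell $G_l=G_l(\omega)$ of a partition of $\Omega$. These partitions become finer as $l$ rises. Evidence is *fixed* if they are all trivial.

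**2.2 Preferences.** Step $k$ pays the firm $u_k$ and causes external harm $h_k$, so society gains $v_k=u_k-h_k$. In state $\omega$, the vector $h$ lies in a known nonempty compact set $H(\omega)\subset\mathbb R^n$. The vector $u$ is unrestricted. The firm maximizes expected profit net of transfers, and transfers do not enter welfare.

**2.3 Learning.** An *environment* is a finite probability space carrying $(\omega,u,h)$ and the firm's filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_n$. It must satisfy $\omega\sim\pi$ and $h\in H(\omega)$, and $G_l$ must be $\mathcal F_l$-measurable. The firm need not observe $u$ or $h$.

Let
$$X_l=\{x\in\mathbb R^l:1\ge x_1\ge\dots\ge x_l\ge0\},$$
viewed as a face of $X=X_n$ by appending zeros. A point $x$ is a lottery over final levels, in which step $k$ is taken with probability $x_k$. The vertex $\mathbf 1_j$ means stopping at $j$. A *plan* is an $X$-valued random vector whose $k$th coordinate is $\mathcal F_{k-1}$-measurable. Every plan $y$ is the average over $z\in[0,1]$ of the stopping rules $(1\{y_k>z\})_k$.

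**2.4 Mechanisms.** At each level the parties may exchange messages. The regulator then either advances the technology or ends the process and collects a transfer. She commits to her moves, which may depend on messages, on her evidence so far, and on independent randomization. Transfers are bounded by a constant of her choosing, and the firm must have a best response in every environment. This class includes adaptive taxes, caps, quotas, sequential menus, and evidence-based liability.

**2.5 Regret.** The first best is $\max_y\mathbb E[v\cdot y]$, taken over plans. A mechanism's *regret* is the supremum, over environments and best responses, of the first best minus expected welfare. Let $\mathrm{Reg}^*$ be its infimum over mechanisms.

Finite versions of the economies in Koh and Sanguanmoo (2024) are environments, with $u$ and $v$ the increments of their payoff functions. Their regulator knows $v$ in each state. Here she instead knows something about the wedge $u-v$.

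## 3 REGRET-MINIMIZING REGULATION

**3.1 The exact value.** The following family of mechanisms turns out to suffice. Write $x^{[k]}=(x_1,\dots,x_k,0,\dots,0)$.

**Definition 1 (Convex tariffs).** A *convex tariff* is a family of convex Lipschitz functions $\Gamma_\omega:X\to\mathbb R$ whose restrictions to $X_l$ depend on $\omega$ only through $G_l$. Set $x_0=1$. At level $k-1$ the firm names $x_k\in[0,x_{k-1}]$, and the regulator advances with probability $x_k/x_{k-1}$. If level $k$ is reached, the firm's bill rises by
$$\frac{\Gamma_\omega(x^{[k]})-\Gamma_\omega(x^{[k-1]})}{x_k}.$$

These charges are bounded and use only available evidence. Pure strategies are plans, and expected charges telescope to $\Gamma_\omega(x)-\Gamma_\omega(0)$. Best responses are therefore mixtures of plans that maximize $\mathbb E[u\cdot x-\Gamma_\omega(x)]$. Such plans exist by compactness.

Now consider a static problem with $l$ steps. A firm with profit vector $t$ buys a lottery $x$ at price $C(x)$, while society would have preferred $y$. Say that a convex function $C:\mathbb R^l\to\mathbb R$ *certifies* $r\in\mathbb R^\Omega$ if
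$$(t-h)\cdot(y-x)\le r(\omega)\quad\text{for all }x,y\in X_l,\ t\in\partial C(x),\ \omega\in\Omega,\ h\in H(\omega).\tag{1}$$
Only the first $l$ coordinates of $h$ matter here. Let $\mathcal R_l$ be the set of certified vectors. The *regulatory entropy* of a belief $\nu\in\Delta(\Omega)$ is
$$R_l(\nu)=\inf_{r\in\mathcal R_l}\sum_\omega\nu(\omega)r(\omega).$$
This is a convex program in which learning does not appear.

A *halting level* $\tau$ is a random level with any joint distribution with $\omega$. It need not be a stopping time. Let $\nu_\tau$ be the law of $\omega$ given $(\tau,G_\tau)$.

**Theorem 1 (The exact value).** *For every prior, evidence process, and family of harm sets,*
$$\mathrm{Reg}^*=\max_\tau\;\mathbb E\big[R_\tau(\nu_\tau)\big].$$
*Convex tariffs come arbitrarily close to this value.*

The argument has three steps. Appendix A supplies the details of the first two.

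*Step 1: Firms can bury evidence.* Nature can make step $\tau+1$ so costly that no sensible mechanism takes it. Later evidence then goes unseen, and the regulator faces a static problem with information $G_\tau$. This gives the lower bound.

*Step 2: Static solutions can be joined.* The formula involves one static tariff for each level and each realization of evidence. Adding logarithmic subsidies and taking a convex envelope joins them into a single convex tariff, at arbitrarily small cost.

*Step 3: Learning cannot raise regret.* Say that $\Gamma$ has *static regret at most* $r$ if the following holds. Whenever $x$ maximizes $t\cdot x-\Gamma_\omega(x)$ on $X$, we have $(t-h)\cdot(y-x)\le r(\omega)$ for all $y\in X$ and $h\in H(\omega)$.

**Lemma 1.** *Suppose each $\Gamma_\omega$ is convex and $\Gamma$ has static regret at most $r$. In any environment, let the plan $x$ maximize $\mathbb E[u\cdot x-\Gamma_\omega(x)]$. Then $\mathbb E[v\cdot(y-x)]\le\mathbb E[r(\omega)]$ for every plan $y$.*

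*Proof.* By mixing $y$ with a constant interior point and passing to the limit, we may assume that $y$ takes values in the interior of $X$. For $\epsilon\in(0,1)$, so does the plan $x^\epsilon=x+\epsilon(y-x)$. At each sample point choose $t\in\partial\Gamma_\omega(x^\epsilon)$. Optimality and convexity give
$$\mathbb E[u\cdot(x^\epsilon-x)]\le\mathbb E[\Gamma_\omega(x^\epsilon)-\Gamma_\omega(x)]\le\mathbb E[t\cdot(x^\epsilon-x)].$$
Divide by $\epsilon$ and subtract $\mathbb E[h\cdot(y-x)]$. Since $x^\epsilon$ is a static best response for $t$,
$$\mathbb E[v\cdot(y-x)]\le\frac{\mathbb E[(t-h)\cdot(y-x^\epsilon)]}{1-\epsilon}\le\frac{\mathbb E[r(\omega)]}{1-\epsilon}.$$
Let $\epsilon\downarrow0$. ∎

A learning firm behaves like an informed firm whose profits have been adjusted for option value. The adjustment may be complicated, but it leaves the externality unchanged. A tariff that works for every profit vector has already allowed for it.

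**3.2 Regulation as forecasting.** A *threshold technology* has $h_k=\delta_k\xi_k(\omega)$, where $\delta_k>0$ and $\xi_1\le\dots\le\xi_n$ take values in $\{0,1\}$. Steps are safe up to an unknown level and harmful after it. The *two-state case* has $\xi_1=\dots=\xi_n$. Write $p_k=\mathbb P(\xi_k=1)$ and
$$T(q,z)=\min\{1,\max\{0,\,2q-1+z\}\}.$$

**Definition 2 (Random tax).** Fix forecasts $q_k\in[0,1]$, each a function of $G_k$. The regulator draws $Z$ uniformly from $[0,1]$ and announces it. The firm stops when it likes and pays $\delta_kT(q_k,Z)$ for each step $k$ it takes.

**Theorem 2 (Regulation as forecasting).** *Consider a threshold technology.*

*(i)* **Value.** *We have $R_l(\nu)=\sum_{k\le l}\delta_k\operatorname{Var}_\nu(\xi_k)$, and*
$$\mathrm{Reg}^*=\min_q\;\mathbb E\Big[\max_l\sum_{k\le l}\delta_k(\xi_k-q^l_k)^2\Big],$$
*where each $q^l\in[0,1]^l$ is a function of $G_l$.*

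*(ii)* **Guarantee.** *The random tax has regret at most $\mathbb E\big[\sum_k\delta_k(\xi_k-q_k)^2\big]$.*

*(iii)* **Optimality.** *With fixed evidence, the random tax with $q_k=p_k$ is optimal among all mechanisms, and $\mathrm{Reg}^*=\sum_k\delta_kp_k(1-p_k)$.*

The squared errors are Brier (1950) scores. To see why they appear, take a single step with $\delta=1$. A firm whose profit is $T(q,x)$ proceeds with probability $x$. Society loses $(1-x)T(q,x)$ if the step is safe and $x(1-T(q,x))$ if it is harmful. The schedule keeps these losses below $q^2$ and $(1-q)^2$.

The regulator need not be a correct Bayesian for part (ii) to apply. Whatever the true law of $\omega$, regret is bounded by the expected score of the forecasts she actually uses.

By comparison, consider the Pigouvian tax $p\delta_k$ in the two-state case with fixed evidence. Lemma 1 bounds its regret by $2p(1-p)\sum_k\delta_k$. This is attained by an informed firm with $u_k=p\delta_k$ that proceeds exactly when the technology is harmful.

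**Example 1 (Learning from accidents).** In the two-state case, suppose a harmful technology causes a public accident at a random level $J+1$, with $J=n$ if it never does. There is no other evidence. Let $D_l=\sum_{k\le l}\delta_k$. Then
$$\mathrm{Reg}^*=\min_{\kappa\ge0}\Big\{(1-p)\kappa^2+p\,\mathbb E\big[(\sqrt{D_J}-\kappa)_+^2\mid\text{harmful}\big]\Big\}.$$
Indeed, after an accident the best forecast is one. Before it, Jensen's inequality lets us use a single forecast $q^l$ for all steps. If $\max_lD_l(q^l)^2=\kappa^2$, the loss in the harmful state is at least $(\sqrt{D_J}-\kappa)_+^2$. The forecasts $q^l=\min\{1,\kappa/\sqrt{D_l}\}$ meet both bounds. ♢

**3.3 The timing of evidence.** Early evidence matters in Theorem 1 only because continuing may be arbitrarily costly.

**Proposition 1.** *Suppose $u$ is known to lie in a compact box $B$ that has nonempty interior and contains every $H(\omega)$. Then the minimax regret is $\mathbb E[R_n(\pi(\cdot\mid G_n))]$.*

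The regulator then does as well as if all her evidence arrived at the outset. The mechanism that achieves this compels full development with small probability and uses large transfers.

## 4 THE ROLE OF HARD LIMITS

When benefits are unbounded, any hard limit below $n$ has infinite regret. Suppose now that the regulator of a threshold technology also knows that
$$0\le v_k\le a_k\ \text{ if }\xi_k=0,\qquad -b_k\le v_k\le0\ \text{ if }\xi_k=1.\tag{2}$$
In this section regret is taken over environments that satisfy (2). Assume $\delta_k\le a_k+b_k$, so that the externality is part of the gap between the best and worst outcomes. Say that *returns diminish* if $a_k/\delta_k$ is nonincreasing and $b_k/\delta_k$ is nondecreasing.

**Definition 3 (Graduated sandbox).** Fix stopping levels $s\le c$ adapted to the regulator's evidence. Steps $k\le s$ are untaxed, steps $s<k\le c$ carry the random tax, and steps $k>c$ are barred.

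The adaptive sandbox of Koh and Sanguanmoo is the case $s=c$.

**Theorem 3 (Prices and quantities).**

*(i)* **Guarantee.** *For any evidence process, a graduated sandbox has regret at most*
$$\mathbb E\Big[\sum_{k\le s}b_k\xi_k+\sum_{s<k\le c}\delta_k(\xi_k-q_k)^2+\sum_{k>c}a_k(1-\xi_k)\Big].$$

*(ii)* **Optimality.** *With fixed evidence, every mechanism has regret at least*
$$\sum_k\min\{p_kb_k,\;p_k(1-p_k)\delta_k,\;(1-p_k)a_k\}.$$
*If returns diminish, this is attained by the following graduated sandbox with $q_k=p_k$.*

| Condition on step $k$ | Instrument | Regret |
|---|---|---|
| $b_k<(1-p_k)\delta_k$ | Exempt | $p_kb_k$ |
| $a_k\le p_k\delta_k$ | Bar | $(1-p_k)a_k$ |
| Neither | Random tax | $p_k(1-p_k)\delta_k$ |

A step is barred when even its largest possible benefit fails to exceed its expected external harm. If $\delta_k=a_k+b_k$, the whole gap between good and bad outcomes can fall on others. The taxed zone then disappears, and step $k$ is allowed exactly when $(1-p_k)a_k>p_kb_k$. This is Koh and Sanguanmoo's optimal sandbox for the payoffs $(a,-b)$. As the externality shrinks, the taxed zone spreads to both sides of their limit.

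The lower bound comes from a single environment. In that environment, a regulator who knew the firm's learning process and payoffs could guarantee no more.

## 5 POLICY IMPLICATIONS AND EXTENSIONS

**What does the sandbox give up?** The guarantees apply to Koh and Sanguanmoo's own economies. Take their limited-liability example, in which society gets $a_k$ or $-b_k$ and the firm gets $a_k$ or $-\alpha b_k$, with $0<\alpha<1$. Under fixed evidence, a sandbox with limit $\bar\ell$ loses $(1-p)\sum_{k>\bar\ell}a_k$ against an informed firm, however close $\alpha$ is to one. The random tax loses at most $(1-\alpha)p(1-p)\sum_kb_k$ against every learning process.

For instance, let $p=1/2$, $a_k=1$, $b_k=1.1$, and $\alpha=0.9$. Their sandbox bans the technology and can lose $0.5$ per step. The tax loses at most $0.0275$ per step. Its worst-case welfare may be lower than the sandbox's, but by no more than this last amount.

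**Which evidence is worth having?** Theorem 2(i) values any evidence process by how well it lets the regulator forecast harm at the level where her forecast fares worst. It therefore supplies an objective for choosing among testing and monitoring regimes. That objective requires no model of how firms learn.

**Multidimensional technologies.** Suppose steps form a finite partially ordered set, and the firm must take a downward-closed subset. Let the decision on each step be measurable with respect to a given $\sigma$-field. The proof of Theorem 2(ii) uses only that plans form a convex set and that their level sets are feasible, so the guarantee still holds. If evidence is fixed and the safe steps are downward closed, the environment $u_k=p_k\delta_k$ of Appendix B shows that the random tax remains optimal. Indexing steps by level and date covers finite versions of the learning model in Koh and Sanguanmoo (2026).

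**Limits of the results.** The lower bounds use the regulator's ignorance of the firm's benefits. When both $u$ and $v$ are known functions of the state, I obtain guarantees but not the exact minimax regret. The random tax and the graduated sandbox are proved optimal only under fixed evidence. Throughout, the regulator commits and the firm can pay.

## 6 CONCLUSION

A regulator can use a firm's private learning without knowing how that learning works. What she must give up is determined by her own uncertainty about external harm (Theorem 1), and for threshold technologies it is her forecast error (Theorem 2). Hard limits are optimal where expected external harm outweighs the largest possible benefit. Between that region and the one where steps can be exempted, a tax does better (Theorem 3).

## APPENDIX A: PROOFS OF RESULTS IN SECTION 3

**A.1 Preliminaries.** I use the following published facts. The numbered theorems are in Rockafellar (1970).

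- **(F1)** Let $f(r,\tau)$ be continuous, convex in $r$ on a convex set, and linear in $\tau$ on a compact convex set, both finite-dimensional. Then $\inf_r\max_\tau f=\max_\tau\inf_rf$ (Sion, 1958).
- **(F2)** Subdifferentials of finite convex functions add (Theorem 23.8). If $C$ is finite and convex and $x$ maximizes $t\cdot x-C(x)$ on a convex set, then some $t'\in\partial C(x)$ has $(t-t')\cdot(y-x)\le0$ for all $y$ in that set (Theorem 27.4).
- **(F3)** If $f$ is closed, proper, and convex with conjugate $f^*$, then $t\in\partial f^*(x)$ exactly when $x\in\partial f(t)$ (Theorem 23.5). If its domain has nonempty interior, then $\partial f(t)$ is the closed convex hull of the limits of gradients at points tending to $t$, plus the normal cone to the domain at $t$ (Theorem 25.6).

Each $\mathcal R_l$ is nonempty, since $C=0$ certifies some vector. It is convex by (F2). A *family* chooses $r^{l,g}\in\mathcal R_l$ for every level $l$ and every cell $g$ at that level. Apply (F1) to
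$$\sum_{\omega,l}\pi(\omega)\,\mathbb P(\tau=l\mid\omega)\,r^{l,G_l(\omega)}(\omega).$$
Minimizing separately for each pair $(l,g)$ on one side, and maximizing separately for each $\omega$ on the other, gives
$$\mathcal V:=\max_\tau\mathbb E[R_\tau(\nu_\tau)]=\inf_{\text{families}}\mathbb E\Big[\max_l r^{l,G_l}(\omega)\Big].\tag{3}$$

**A.2 Proof of Theorem 1: lower bound.** Fix a mechanism with finite regret and transfers bounded in absolute value by $M$.

*Step 1: Informed firms.* Consider a firm that knows $\omega$ and $u$ at level $0$. Each strategy yields a lottery $x\in X$ and an expected transfer $m$. Its value $\Phi_\omega(u)=\sup(u\cdot x-m)$ is convex in $u$, and every optimal $x$ is a subgradient.

Let $\rho(\omega)$ be the supremum of $(u-h)\cdot(y-x)$ over $u$, optimal $x$, $h\in H(\omega)$, and $y\in X$. These can be chosen separately in each state. The mechanism's regret is therefore at least $\mathbb E[\rho(\omega)]$, and $\rho$ is finite.

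By (3), it suffices to find, for each $l$ and $g$, some $r\in\mathcal R_l$ with $r\le\rho$ on $g$. For $l=0$, take $r=0$. Assume $l\ge1$.

*Step 2: Removing later evidence.* If $l=n$, then $\Psi:=\Phi_\omega$ is the same for all $\omega\in g$.

If $l<n$, take $w\in\mathbb R^l$ and put $u^N=(w,-N,0,\dots,0)$. Let $x^N$ be optimal for $u^N$ in a state $\omega\in g$. Taking $y=0$ in the definition of $\rho$ gives
$$Nx^N_{l+1}\le\rho(\omega)+\|w\|_1+\|h\|_1\qquad(h\in H(\omega)).$$
Hence $x^N_{l+1}\to0$ as $N\to\infty$. Also, $\Phi_\omega(u^N)$ is bounded below and nonincreasing in $N$. Its limit $\Psi(w)$ is finite and convex.

In any other state of $g$, the firm can copy this strategy until step $l+1$ is taken. It earns the same expected profit, because later steps pay zero. Its expected transfer differs by at most $2Mx^N_{l+1}\to0$. By symmetry, $\Psi$ is the same throughout $g$.

*Step 3: The regret inequality.* Suppose $\Psi$ is differentiable at $w$. I claim that
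$$(w-h)\cdot(y-\nabla\Psi(w))\le\rho(\omega)\qquad(\omega\in g,\ h\in H(\omega),\ y\in X_l).\tag{4}$$
For $l=n$ this follows from the definition of $\rho$. For $l<n$, every limit point of $x^N$ lies in $X_l$. Passing to the limit in the subgradient inequality shows that it belongs to $\partial\Psi(w)$. Thus $x^N\to\nabla\Psi(w)$. Since $y_{l+1}=0$,
$$\rho(\omega)\ge(u^N-h)\cdot(y-x^N)\ge((w,0)-h)\cdot(y-x^N).$$
Letting $N\to\infty$ gives (4).

*Step 4: A certificate.* Let $B\subset\mathbb R^l$ be a compact box with nonempty interior that contains the first $l$ coordinates of every possible $h$. Define the finite convex function
$$C(x)=\max_{w\in B}\,[w\cdot x-\Psi(w)].$$
Suppose $t\in\partial C(x)$. By (F3), applied to $\Psi$ restricted to $B$, we have $t\in B$ and $x=z+d$. Here $d$ is normal to $B$ at $t$, and $z$ lies in the closed convex hull of limits of $\nabla\Psi(w)$ as $w\to t$ within $B$.

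Inequality (4) survives limits and averages, so $(t-h)\cdot(y-z)\le\rho(\omega)$. Since $h\in B$, we also have $(t-h)\cdot d\ge0$. Therefore $(t-h)\cdot(y-x)\le\rho(\omega)$ for $\omega\in g$. Outside $g$, the left side is bounded because $t\in B$. So $C$ certifies a vector that is at most $\rho$ on $g$, and $\mathrm{Reg}^*\ge\mathcal V$. ∎

**A.3 Proof of Theorem 1: upper bound.** By (3) and Lemma 1, the following lemma gives $\mathrm{Reg}^*\le\mathcal V$.

**Lemma 2.** *For every family and every $\eta>0$, some convex tariff has static regret at most $\max_lr^{l,G_l(\omega)}(\omega)+\eta$.*

*Proof.* Choose a function certifying each $r^{l,g}$. Let $K>0$ bound their absolute values on the respective sets $X_l$, as well as every possible $\|h\|_1$. Fix $\omega$ and write $C_l$ for the function attached to $(l,G_l(\omega))$.

An *option* is a pair $(l,z)$ with $z\in X_l$. Give it the convex price
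$$c_l(z)=C_l(z)+2Kl-\eta\log(1+A_lz_l),\qquad A_l=e^{6Kl/\eta}-1,$$
with $c_0=C_0$. Define
$$\Gamma_\omega(x)=\min\Big\{\sum_l\lambda_lc_l(z^l):\ \lambda\in\Delta(\{0,\dots,n\}),\ z^l\in X_l,\ \sum_l\lambda_lz^l=x\Big\}.$$
This is the convex envelope of the option prices. By compactness, the minimum is attained and $\Gamma_\omega$ is lower semicontinuous. If $x$ maximizes $t\cdot x-\Gamma_\omega(x)$, every option used in a minimizing decomposition of $x$ maximizes $t\cdot z-c_l(z)$ among all options. Call such an option *optimal for $t$*.

*Step 1: The tariff uses only available evidence.* Let $x\in X_j$. Since $X_j$ is a face, every $z^l$ used in a decomposition of $x$ lies in $X_j$. For $l>j$ and $z\in X_j$, the logarithm vanishes, so
$$c_l(z)\ge-K+2Kl\ge K+2Kj\ge c_j(z).$$
Options with $l>j$ can therefore be replaced by options with index $j$, and these can be merged by convexity. On $X_j$, the function $\Gamma_\omega$ thus depends only on $c_0,\dots,c_j$, and hence only on $G_j$.

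*Step 2: Static regret.* Let $(l,z)$ be optimal for $t$, let $h\in H(\omega)$, and let $\mathbf 1_k$ maximize $(t-h)\cdot y$ on $X$. Then
$$t\cdot\mathbf 1_k\ge t\cdot z-K,\qquad c_k(\mathbf 1_k)\le K-4Kk,\qquad c_l(z)\ge-K-4Kl.$$
If $k>l$, the option $(k,\mathbf 1_k)$ would beat $(l,z)$ by at least $K$. So $k\le l$, and $\mathbf 1_k\in X_l$.

If $l=0$, regret is zero. Otherwise (F2) gives $t'\in\partial C_l(z)$ such that
$$(t-t')\cdot(y-z)\le\frac{\eta A_l(z_l-y_l)}{1+A_lz_l}\le\eta\qquad(y\in X_l).$$
Together with (1), this yields $(t-h)\cdot(\mathbf 1_k-z)\le r^{l,G_l(\omega)}(\omega)+\eta$. Averaging over a minimizing decomposition gives the required bound for every static best response.

*Step 3: The tariff is Lipschitz.* Choose $\Lambda$ so that every $c_l$ is bounded by $\Lambda$ in absolute value and is $\Lambda$-Lipschitz on $X_l$ in the supremum norm. Let $x$ be interior to $X$ and let $t\in\partial\Gamma_\omega(x)$.

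Fix a level $j$. The lottery $x$ stops at $j$ with positive probability, so some option $(l,z)$ that is optimal for $t$ does too. Moving a little probability from $j$ to any $i\le l$ cannot help. Hence $t\cdot\mathbf 1_j\ge t\cdot\mathbf 1_i-\Lambda$ for all $i\le l$, and so $t\cdot\mathbf 1_j\ge t\cdot z-\Lambda$.

Comparison with the option $(n,\mathbf 1_i)$ gives $t\cdot z\ge t\cdot\mathbf 1_i-2\Lambda$ for every $i$. Thus $|t\cdot\mathbf 1_i-t\cdot\mathbf 1_j|\le3\Lambda$ for all $i,j$, and $\|t\|_\infty\le3\Lambda$. So $\Gamma_\omega$ is Lipschitz on the interior of $X$. A finite lower semicontinuous convex function is continuous along segments, so the bound extends to $X$. ∎

**A.4 Proof of Theorem 2.** Two lemmas are needed.

**Lemma 3.** *For $q,x,y\in[0,1]$ and $\xi\in\{0,1\}$, we have $(T(q,x)-\xi)(y-x)\le(\xi-q)^2$.*

*Proof.* If $\xi=0$, the left side is at most $(2q-(1-x))_+(1-x)\le q^2$. If $\xi=1$, it is at most $(2(1-q)-x)_+\,x\le(1-q)^2$. ∎

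**Lemma 4.** *Let $t_k(z)$ be continuous and nondecreasing in $z$, and determined by $G_k$. The regulator announces a uniform $Z$, charges $t_k(Z)$ for step $k$, and bars steps after a stopping level $c$ adapted to her evidence. Let $x$ be the plan obtained by averaging a best response over $Z$. Then every plan $y$ that vanishes after $c$ satisfies*
$$\mathbb E\Big[\sum_k(u_k-t_k(x_k))(y_k-x_k)\Big]\le0.$$

*Proof.* Let $\chi^z$ be the firm's plan when $Z=z$, so that $x=\int_0^1\chi^z\,dz$. Put $Q(y)=\sum_k\int_0^{y_k}t_k(z)\,dz$. Since $t_k$ is nondecreasing and $0\le\chi_k^z\le1$,
$$\int_0^1t_k(z)\chi_k^z\,dz\ge\int_0^{x_k}t_k(z)\,dz.$$
For almost every $z$, the firm weakly prefers $\chi^z$ to the feasible rule $y^z=(1\{y_k>z\})_k$. Hence
$$\begin{aligned}
\mathbb E[u\cdot x-Q(x)]&\ge\int_0^1\mathbb E[(u-t(z))\cdot\chi^z]\,dz\\
&\ge\int_0^1\mathbb E[(u-t(z))\cdot y^z]\,dz=\mathbb E[u\cdot y-Q(y)].
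\end{aligned}$$
So $x$ maximizes a differentiable function on the convex set of plans that vanish after $c$. The claim is its first-order condition. ∎

*Part (i).* By Lemma 3, the convex function $C(x)=\sum_{k\le l}\delta_k\int_0^{x_k}T(q_k,z)\,dz$ certifies $r=\sum_{k\le l}\delta_k(\xi_k-q_k)^2$. Taking $q_k=\mathbb E_\nu[\xi_k]$ gives the upper bound on $R_l(\nu)$.

Conversely, let $C$ certify $r$. Put $t_k=\delta_k\mathbb E_\nu[\xi_k]$ and let $x$ maximize $t\cdot x-C(x)$ on $X_l$. By (F2) and (1),
$$(t-h(\omega))\cdot(y-x)\le r(\omega)\qquad(y\in X_l).$$
Choose $y_k=1-\xi_k(\omega)$, which lies in $X_l$ because $\xi_k$ is nondecreasing in $k$. Average under $\nu$. The term in $x$ vanishes, leaving $\sum_{k\le l}\delta_k\operatorname{Var}_\nu(\xi_k)\le\mathbb E_\nu[r]$.

It follows that $\mathbb E[R_\tau(\nu_\tau)]=\min_q\mathbb E\big[\sum_{k\le\tau}\delta_k(\xi_k-q_k^\tau)^2\big]$. Theorem 1 and (F1) now give the formula for $\mathrm{Reg}^*$.

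*Part (ii).* Apply Lemma 4 with $t_k(z)=\delta_kT(q_k,z)$ and $c=n$, and then Lemma 3. For every plan $y$,
$$\mathbb E[v\cdot(y-x)]\le\mathbb E\Big[\sum_k\delta_k(T(q_k,x_k)-\xi_k)(y_k-x_k)\Big]\le\mathbb E\Big[\sum_k\delta_k(\xi_k-q_k)^2\Big].$$

*Part (iii).* Taking $\tau=n$ in Theorem 1 gives $\mathrm{Reg}^*\ge\sum_k\delta_kp_k(1-p_k)$. Part (ii) shows that the random tax attains this. ∎

**A.5 Proof of Proposition 1.** For $l=n$, the argument of A.2 needs (4) only at points of the box $B$. It therefore applies with $\rho$ defined over $u\in B$, which gives the lower bound.

For the upper bound, choose for each final cell $g$ a function $C^g$ certifying a vector $r^g$ whose mean under $\pi(\cdot\mid g)$ is within $\eta$ of $R_n(\pi(\cdot\mid g))$. By (F2), the functions $C^{G_n}$ have static regret at most $r^{G_n}$.

Let the firm name $x_k$ as in Definition 1, but advance so that step $k$ is taken with probability $\epsilon+(1-\epsilon)x_k$. Charge only on reaching level $n$, in the bounded amount
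$$\frac{(1-\epsilon)\,C^{G_n}(x)}{\epsilon+(1-\epsilon)x_n}.$$
Up to a constant, the firm maximizes $(1-\epsilon)\mathbb E[u\cdot x-C^{G_n}(x)]$. Since $v$ is uniformly bounded, Lemma 1 bounds regret by $(1-\epsilon)\mathbb E[r^{G_n}(\omega)]+O(\epsilon)$. Let $\epsilon,\eta\downarrow0$. ∎

## APPENDIX B: PROOFS OF RESULTS IN SECTION 4

**B.1 Proof of Theorem 3(i).** Let $x$ be the firm's averaged plan and $y$ any plan. Define
$$y'_k=\begin{cases}\max\{x_k,y_k\}&k\le s,\\ y_k&s<k\le c,\\ 0&k>c.\end{cases}$$
This is nonincreasing in $k$. The events $\{k\le s\}$ and $\{k\le c\}$ are known at level $k-1$, so $y'$ is a plan. By (2),
$$v\cdot(y-y')\le\sum_{k\le s}b_k\xi_k+\sum_{k>c}a_k(1-\xi_k).$$
Apply Lemma 4 to $y'$, with $t_k=0$ on untaxed steps:
$$\mathbb E[v\cdot(y'-x)]\le\mathbb E\Big[-\sum_{k\le s}h_k(y'_k-x_k)+\sum_{s<k\le c}\delta_k(T(q_k,x_k)-\xi_k)(y_k-x_k)\Big].$$
The first term is nonpositive, and Lemma 3 bounds the second. Adding the two displays proves the claim. ∎

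**B.2 Proof of Theorem 3(ii).** Classify steps as in the table. No step is both exempt and barred, since that would give $a_k+b_k<\delta_k$. An exempt step has $a_k\ge\delta_k-b_k>p_k\delta_k$. A barred step has $b_k\ge\delta_k-a_k\ge(1-p_k)\delta_k$. In each row, the listed regret is therefore the smallest of the three terms.

*Step 1: Lower bound.* Let the firm learn $\omega$ at level $0$, and give it the deterministic profits
$$u_k=\begin{cases}\delta_k-b_k&\text{on exempt steps},\\ p_k\delta_k&\text{on taxed steps},\\ a_k&\text{on barred steps}.\end{cases}$$
In each case $0\le u_k\le a_k$ and $-b_k\le u_k-\delta_k\le0$, so (2) holds. The first best takes exactly the safe steps and earns $\sum_k(1-p_k)u_k$.

Evidence is fixed and profits do not depend on $\omega$. Under any mechanism, the firm therefore has a best response that ignores $\omega$. It yields welfare at most $\sum_k(u_k-p_k\delta_k)_+$. The difference $(1-p_k)u_k-(u_k-p_k\delta_k)_+$ equals $p_kb_k$, $p_k(1-p_k)\delta_k$, and $(1-p_k)a_k$ in the three cases.

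*Step 2: Attainment.* The probabilities $p_k$ are nondecreasing. Under diminishing returns, the exempt steps thus form an initial interval and the barred steps form a final interval. The table defines a graduated sandbox, and its guarantee in part (i) equals the lower bound. ∎
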